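\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\co}{\colon}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\zG}{\Gamma}
\newcommand{\zL}{\Lambda}

\begin{document}
\title[Dynamic portraits of NET maps]{A short proof of the
classification of\\ dynamic portraits of NET maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Thurston map with four postcritical points and only simple critical
points is called \emph{nearly Euclidean} (NET). Floyd, Parry and
Pilgrim determined which dynamic portraits occur for NET maps with
given elementary divisors. We give a short proof of their theorem from
elementary covering space theory. The classifications of NET maps up
to Hurwitz equivalence and up to topological equivalence, on which the
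original proof rests, are not needed.
\end{abstract}

\subjclass[2020]{Primary: 37F20; Secondary: 57M12}
\keywords{Thurston map, dynamic portrait, elementary divisors, monodromy}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the critical orbits of nearly Euclidean Thurston
(NET) maps. Such a map is an orientation-preserving branched covering
$f\co S^2\to S^2$ which has local degree 2 at each point of its
critical set $C_f$, and whose postcritical set
$P_f=\bigcup_{j\ge1}f^j(C_f)$ has four elements. Its \emph{dynamic
portrait} is the directed graph with vertex set $C_f\cup P_f$ and with
an edge of weight $\deg(f,x)$ from each vertex $x$ to $f(x)$.

Cannon, Floyd, Parry and Pilgrim \cite{cfpp} introduced these maps and
described them by pairs of lattices. The lattices give two integers $m$
and $n$ with $n\mid m$ and $mn=\deg(f)$, the \emph{elementary divisors}
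of $f$ \cite{fpp1}. Floyd, Parry and Pilgrim \cite[Theorem 9.2]{fpp2}
then showed that a candidate portrait of degree $mn$ is realized with
elementary divisors $(m,n)$ exactly when $m$ and $n$ have certain
parities, which can be read from the portrait. We prove this result in
full as Theorem~\ref{thm:portrait}.

The argument in \cite{fpp2} begins by lifting maps of the sphere to
maps of the plane which are affine on lattices (Lemmas 2.1 and 2.2).
This leads to a complete invariant of modular group Hurwitz classes
(Theorem 6.1), to the invariance of elementary divisors (Corollary
6.2), and to a classification up to topological equivalence (Theorem
6.7), in which the divisors $(2,1)$ and $(2,2)$ are treated separately.
That classification is then used twice: to put a map in diagonal form
so that its branch data can be computed (Lemma 8.1), and to identify
the elementary divisors of the map supplied by a general realization
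lemma (Lemma 9.1).

Three observations allow us to bypass both classifications and the
lifting lemmas behind them.
\begin{itemize}
\item The integer $m$ is the largest order of an element of the
monodromy group. So the elementary divisors are well defined, with no
exceptional cases.
\item The branching of a portrait or of a map is recorded by four
nonnegative integers of equal parity with sum 4. There are three
possibilities, and no normal form is needed to tell which one a pair of
lattices gives.
\item The realizing map can be built together with its lattices, so
that its elementary divisors are known from the start.
\end{itemize}

\subsection*{Earlier work}
Several ingredients are borrowed, although we prove all that we use.
Lemma~\ref{lemma:exists} comes from \cite[\S1]{cfpp}; compare also
\cite[Theorem 3]{burda}. Affine monodromy actions like the one in
Lemma~\ref{lemma:monodromy} are classical and appear in the work of
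Ritt \cite{ritt}; see \cite{burda}. Lemma~\ref{lemma:defects} is a form
of \cite[Lemma 8.1]{fpp2}, whose proof also reduces the lattices modulo
2. The step which creates the dynamics, composition with a
homeomorphism, is taken from \cite[\S2]{cfpp} and
\cite[Lemma 9.1]{fpp2}. The divisibility condition in
Corollary~\ref{cor:portrait} was found for branch data by Pascali and
Petronio \cite[Theorem 3.8]{pp}. For polynomial portraits and
bicritical portraits, see \cite{fkkps} and \cite{ss}.

\subsection*{Outline}
Section~\ref{sec:background} fixes definitions.
Section~\ref{sec:divisors} checks that every NET map has a unique pair
of elementary divisors. Section~\ref{sec:portraits} states and proves
the classification.

\section{Background}\label{sec:background}

All branched coverings and homeomorphisms below preserve orientation.
We use basic covering space theory \cite[\S1.3]{hatcher}, the
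Riemann--Hurwitz formula, and the fact that a bijection between finite
subsets of $S^2$ extends to a homeomorphism of $S^2$.

For a lattice $\zL\subseteq\bbR^2$, let $G(\zL)$ be the group of maps
$x\mapsto 2\lambda\pm x$ with $\lambda\in\zL$. The quotient
$\bbR^2/G(\zL)$ is a sphere, the familiar pillowcase. A
\emph{projection} for $\zL$ is a map $\pi\co\bbR^2\to S^2$ which
induces a homeomorphism $\bbR^2/G(\zL)\to S^2$. It has local degree 2
on $\zL$ and 1 elsewhere. The cosets of $2\zL$ in $\zL$ are fibers of
$\pi$, so $\pi(\zL)$ has four points.

A \emph{lattice presentation} of a branched covering $g\co S^2\to S^2$
consists of lattices $\zL_1\subseteq\zL_2$ and projections $\pi_1$,
$\pi_2$ for them such that
\[
g\circ\pi_1=\pi_2 .
\]
Its \emph{corners} are the four points of $\pi_2(\zL_2)$. Its
\emph{type} is the pair $(m,n)$ of positive integers with $n\mid m$ and
\[
A:=\zL_2/\zL_1\cong\bbZ/m\bbZ\oplus\bbZ/n\bbZ .
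\]
Since $G(\zL_1)$ is a subgroup of index $mn$ in $G(\zL_2)$, any two
nested lattices, with any projections, present a branched covering, and
its degree is $mn$.

As in \cite[\S\S2 and 6]{fpp2}, a NET map $f$ has \emph{elementary
divisors} $(m,n)$ if it has a lattice presentation of type $(m,n)$ with
corner set $P_f$.

\section{Elementary divisors}\label{sec:divisors}

The two lemmas of this section justify the preceding definition.

\begin{lemma}\label{lemma:exists}
Every NET map $f$ has a lattice presentation with corner set $P_f$.
\end{lemma}

\begin{proof}
Choose a projection $\pi_2$ for $\zL_2=\bbZ^2$ with
$\pi_2(\zL_2)=P_f$. Over $S^2-P_f$, the map $f$ is a covering and
$\pi_2$ is a regular covering with deck group $G(\zL_2)$. The
fundamental group of $\bbR^2-\zL_2$ is normally generated by small
loops about the points of $\zL_2$. The image of such a loop circles a
point of $P_f$ twice, so all its lifts under $f$ are closed. By the
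lifting criterion $\pi_2=f\circ\pi_1$ on $\bbR^2-\zL_2$, where $\pi_1$
is the quotient map for a subgroup $H$ of finite index in $G(\zL_2)$.
Filling in the punctures identifies the domain of $f$ with $\bbR^2/H$.

This surface is not a torus, so $H$ contains a half-turn. Its center
lies in $\zL_2$, and we move the origin there. Then $H=G(\zL_1)$, where
$2\zL_1$ is the lattice of translations in $H$.
\end{proof}

\begin{lemma}\label{lemma:monodromy}
Suppose that a branched covering $g$ of degree $d\ge2$ has a lattice
presentation of type $(m,n)$. Then $m$ is the largest order of an
element of the monodromy group of $g$, and $n=d/m$. In particular,
$(m,n)$ depends only on $g$.
\end{lemma}

\begin{proof}
Away from the corners, $g$ is the covering which corresponds to the
subgroup $G(\zL_1)$ of the deck group $G(\zL_2)$ of $\pi_2$. Its
monodromy group is therefore the permutation group induced by
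$G(\zL_2)$ on the left cosets of $G(\zL_1)$. Label the coset of
$x\mapsto 2a\pm x$ by the class of $a$ in $A$. This identifies the
cosets with $A$, and $x\mapsto2\lambda\pm x$ acts as
$a\mapsto\lambda\pm a$. The permutations $a\mapsto\lambda-a$ have order
at most 2. The largest order of a translation $a\mapsto\lambda+a$ is
$m$, and $m\ge2$ because $n\mid m$ and $mn=d\ge2$.
\end{proof}

\section{Dynamic portraits}\label{sec:portraits}

We first recall the terminology of \cite[\S9]{fpp2}. Let $\zG$ be a
finite directed graph with vertex set $V$, in which one edge leaves
each vertex $v$. Denote the end of this edge by $\phi(v)$, and suppose
that the edge has weight 1 or 2. We call $v$ \emph{critical} if the
weight is 2. The \emph{postcritical} vertices are the images of the
critical vertices under the maps $\phi^j$ with $j\ge1$; they form a set
$P$. The \emph{obvious conditions} in degree $d\ge2$ are these:
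\begin{enumerate}
\item every vertex is critical or postcritical;
\item there are $2d-2$ critical vertices and four postcritical
vertices;
\item the edges entering any one vertex have total weight at most $d$.
\end{enumerate}
Assume that they hold. By (1), $\phi(V)\subseteq P$. Let $k$ be the
number of vertices whose incoming edges all have weight 2 and have
total weight $d$. The \emph{mod 2 elementary divisors} of $\zG$ are
$(1,1)$ if $k=0$, are $(0,1)$ if $k=2$, and are $(0,0)$ if $k=3$.

To see that $k$ takes no other value, let $c(y)$ be the number of
critical vertices in $\phi^{-1}(y)$, and define the \emph{defect} of
$y\in P$ to be
\[
\delta(y)=d-2c(y).
\]
By (3), the defects are nonnegative and $k$ is the number of them which
vanish. They are congruent to $d$ modulo 2, and their sum is
$4d-2(2d-2)=4$. Up to order, they must therefore be as in one of the
three columns below.
\begin{equation}\label{eqn:table}\tag{$*$}
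\begin{array}{r|ccc}
\text{defects} & 1,1,1,1\ & \ 2,2,0,0\ & \ 4,0,0,0\\ \hline
k & 0 & 2 & 3\\
\text{mod 2 elementary divisors} & (1,1) & (0,1) & (0,0)
\end{array}
\end{equation}

The same table applies to maps. Given a lattice presentation of $g$,
define the \emph{defect} of a corner to be the number of its
noncritical preimages.

\begin{lemma}\label{lemma:defects}
Let $g$ have a lattice presentation of type $(m,n)$, and let $d=mn$.
The critical points of $g$ are simple and lie over the corners, so a
corner below $c$ critical points has defect $d-2c$. The four defects
are those in the column of \eqref{eqn:table} whose last entry is
congruent to $(m,n)$ modulo $2$.
\end{lemma}

\begin{proof}
Compare local degrees in $g\circ\pi_1=\pi_2$. The point $\pi_1(x)$ is a
simple critical point of $g$ if $x\in\zL_2-\zL_1$, and otherwise it is
not critical. This gives the first assertion. It also shows that the
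noncritical points over the corners are the four points of
$\pi_1(\zL_1)$. So the defects are nonnegative, are congruent to $d$
modulo 2 and have sum 4, and hence they appear in \eqref{eqn:table}.

The first column occurs exactly when $d=mn$ is odd. The third occurs
exactly when $g(\pi_1(\zL_1))=\pi_2(\zL_1)$ is a single point, that is,
when $\zL_1\subseteq2\zL_2$. This says that
$A/2A=\zL_2/(\zL_1+2\zL_2)$ has order 4, or that $m$ and $n$ are both
even. Since $n\mid m$, the one remaining case is $m$ even and $n$ odd,
and it must give the second column.
\end{proof}

\begin{thm}[Floyd--Parry--Pilgrim]\label{thm:portrait}
Suppose that $\zG$ satisfies the obvious conditions in degree $d$, and
that $d=mn$ for positive integers $m$ and $n$ with $n\mid m$. The
following are equivalent.
\begin{enumerate}
\item[(a)] Some NET map with elementary divisors $(m,n)$ has dynamic
portrait isomorphic to $\zG$.
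\item[(b)] The reduction of $(m,n)$ modulo $2$ is the pair of mod $2$
elementary divisors of $\zG$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f$ be as in (a). Its portrait contains all its critical points, so
the defects of $\zG$ are the defects of the corners in a lattice
presentation of $f$ with corner set $P_f$. Lemma~\ref{lemma:defects}
gives (b).

Now assume (b). Choose projections $\pi_1$ and $\pi_2$ for
$\zL_1=m\bbZ\times n\bbZ$ and $\zL_2=\bbZ^2$, and let $g$ be the map
which they present. By Lemma~\ref{lemma:defects}, there is a bijection
$\beta$ from $P$ to the set of corners which preserves defects. For
$y\in P$, the fiber $g^{-1}(\beta(y))$ then consists of $c(y)$ critical
points and $\delta(y)$ others. The set $\phi^{-1}(y)$ consists of
$c(y)$ critical vertices and, by (3), at most $\delta(y)$ others. Embed
the latter set in the former, sending critical vertices to critical
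points and noncritical vertices to noncritical points. Together these
four embeddings give an injection $\alpha\co V\to S^2$ which takes the
critical vertices onto $C_g$ and satisfies
$g\circ\alpha=\beta\circ\phi$.

Choose a homeomorphism $h$ of $S^2$ with $h\circ\beta=\alpha|_P$, and
set $f=h\circ g$. Then $f$ has the same local degrees as $g$, and
\[
f\circ\alpha=h\circ\beta\circ\phi=\alpha\circ\phi .
\]
Thus $\alpha$ carries the critical orbits of $\zG$ onto those of $f$.
It follows that $P_f=\alpha(P)$, that $f$ is a NET map, and that
$\alpha$ is an isomorphism from $\zG$ to its portrait. Finally,
\[
f\circ\pi_1=h\circ\pi_2
\]
is a lattice presentation of $f$. It has the lattices $\zL_1$ and
$\zL_2$, and its corner set is $h(\beta(P))=P_f$. So the elementary
divisors of $f$ are $(m,n)$.
\end{proof}

Forgetting the elementary divisors gives \cite[Corollary 9.3]{fpp2}.

\begin{cor}\label{cor:portrait}
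A graph which satisfies the obvious conditions in degree $d$ is
isomorphic to the dynamic portrait of a NET map if and only if $k\ne3$
or $4\mid d$.
\end{cor}

\begin{proof}
A realizing map has degree $d$ by the Riemann--Hurwitz formula, and it
has elementary divisors $(m,n)$ by Lemma~\ref{lemma:exists}. If $k=3$,
then $m$ and $n$ are even by Theorem~\ref{thm:portrait}, so $4\mid d$.
Conversely, apply the theorem with $(m,n)=(d,1)$ if $k\ne3$, and with
$(m,n)=(d/2,2)$ if $k=3$ and $4\mid d$.
\end{proof}

\begin{remark}
When $(m,n)$ is $(2,1)$ or $(2,2)$, some corners of $g$ are not
critical values. The proof of Theorem~\ref{thm:portrait} covers these
cases as it stands, because it obtains $P_f=\alpha(P)$ from the
critical orbits of $\zG$.
\end{remark}

\end{document}
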